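\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\sfp}{\mathfrak{p}}
\newcommand{\sfh}{\mathfrak{h}}
\newcommand{\sfs}{\mathfrak{s}}
\newcommand{\sfm}{\mathfrak{m}}
\newcommand{\pzeta}{\overset{\circ}{\zeta}}
\DeclareMathOperator{\CT}{CT}

\title[Lower Terms for Moments of Zeta as Scalar Products]{Lower Order Terms in the Moment Conjectures for the Riemann Zeta Function as Scalar Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dehaye expressed every coefficient of the conjectural moment polynomial of the Riemann zeta function through dimensions of skew partitions and Taylor coefficients of the prime zeta function. We give a short proof of his formula. The contour integral that defines the polynomial is a scalar product against $\prod_{i,j}(x_i+y_j)$, so it can be evaluated by orthogonality of Schur polynomials.

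We also show that a series in the original statement diverges from the sixth moment on, and we prove the formula with that series summed by analytic continuation. Finally, we make the dependence of the dimensions on $k$ explicit, without using Frobenius--Schur functions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History}
Let $k$ be a positive integer. Keating and Snaith \cite{KS} predicted that the mean of $|\zeta(\frac12+it)|^{2k}$ over $[0,T]$ is asymptotic to $a_kg_k(\log T)^{k^2}/(k^2)!$, where
\[
a_k=\prod_p\Bigl(1-\frac1p\Bigr)^{k^2}{}_2F_1\Bigl(k,k;1;\frac1p\Bigr),
\qquad
g_k=(k^2)!\prod_{j=0}^{k-1}\frac{j!}{(j+k)!}.
\]
Conrey, Farmer, Keating, Rubinstein and Snaith (CFKRS) extended the prediction to all powers of the logarithm.

\begin{conj}[see \cite{CFKRS1}]
For every $\epsilon>0$,
\[
\int_0^T\bigl|\zeta(\tfrac12+it)\bigr|^{2k}\,dt=\int_0^TP_k\Bigl(\log\frac t{2\pi}\Bigr)\,dt+O(T^{1/2+\epsilon}),
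\]
where $P_k(\tau)=\sum_{N=0}^{k^2}c_N(k)\tau^{k^2-N}$ is defined by the $2k$-fold integral \eqref{eq.P} below.
\end{conj}

In \cite{CFKRS2}, the same authors extracted the $c_N(k)$ from this integral monomial by monomial, which leads to sums of $2k\times2k$ determinants. In 2012, Dehaye \cite{D} found that in the Schur basis these sums give way to numbers of standard skew tableaux. His method is surveyed in \cite[\S1.2.2]{R1} and \cite[\S3]{DF}, and its key identity is generalized in \cite{R2}. We know of no other proof of his formula.

\subsection{Motivation}
Dehaye's proof avoids the integral. It introduces $2k$ shifts, sums over their $\binom{2k}{k}$ splittings by extending a Laplace expansion of Bump and Gamburd \cite{BG}, determines which terms survive as the shifts tend to $0$, and finds their signs by induction. The dependence on $k$ is then obtained from the theory of Frobenius--Schur functions.

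None of these steps is needed if one keeps the integral. Its squared Vandermonde determinant contains the weight for which Schur polynomials are orthonormal, so the integral is already a scalar product (Lemma~\ref{lem.scalar}). The dual Cauchy identity expands the second argument of this scalar product, and the formula follows.

Several ingredients come from earlier work. Cancelling the poles of $\zeta$ against the Vandermonde determinant is the first step of \cite{CFKRS2}. Combining the dual Cauchy identity with orthogonality is how \cite{BG} computes averages of characteristic polynomials. The use of Pieri's rule and the formal expansion of the Euler factors in power sums are Dehaye's. We condense that expansion into one substitution and supply the convergence argument.

\subsection{Statement of the main result}
The notation is that of \cite{D} and is recalled in Section~\ref{sec.ess}. The results concern the polynomial $P_k$ and do not assume the conjecture.

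\begin{thm}[see \cite{D}]\label{thm.main}
For $k\ge1$ and $0\le N\le k^2$,
\begin{equation}\label{eq.main}
c_N(k)=\frac1{(k^2-N)!}\sum_{|\kappa|+|\lambda|=N}d_{\kappa\lambda}\dim(\lambda,S_k(\kappa)),
\end{equation}
where the $d_{\kappa\lambda}$ are defined by
\begin{gather}
\sum_{\kappa,\lambda}d_{\kappa\lambda}\,\sfs_\kappa(X)\sfs_\lambda(Y)=\exp\Bigl(\sum_{\mu,\nu}W_{\mu\nu}\,\sfp_\mu(X)\sfp_\nu(Y)\Bigr),\label{eq.d}\\
W_{\mu\nu}=\sum_{r\ge1}V^r_{\mu\nu}F_r^{(|\mu|+|\nu|)}.\label{eq.W}
\end{gather}
Here the $F_r^{(n)}$ are the Taylor coefficients \eqref{eq.F} of the prime zeta function, and the $V^r_{\mu\nu}\in\mathbb Q[k]$ are the polynomials \eqref{eq.V}, of degree at most $2r$.

Moreover $d_{\phi\phi}=e^{W_{\phi\phi}}=a_k$, and $d_{\kappa\lambda}/a_k$ is a polynomial in the $W_{\mu\nu}$ with $|\mu|\le|\kappa|$ and $|\nu|\le|\lambda|$. Its coefficients are rational, and are given in \eqref{eq.dexplicit} by characters of symmetric groups.
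\end{thm}

One point of the statement needs care. In \cite{D} the series \eqref{eq.W} is treated as convergent, but for $\mu=\nu=\phi$ it diverges whenever $k\ge3$ (Section~\ref{sec.div}). We therefore read \eqref{eq.W} as
\begin{equation}\label{eq.conv}
\text{the value at $u=1$ of the continuation along $[0,1]$ of }\ \sum_{r\ge1}V^r_{\mu\nu}F_r^{(|\mu|+|\nu|)}u^r .
\end{equation}
We prove that this value always exists and is an absolutely convergent sum over primes. By Abel's theorem it equals the ordinary sum whenever the latter exists.

We also prove the second theorem of \cite{D}, in a more explicit form.

\begin{thm}\label{thm.dim}
If $N=|\kappa|+|\lambda|\le k^2$, then
\[
\dim(\lambda,S_k(\kappa))=\dim(\kappa,S_k(\lambda))=\frac{g_kB(k)}{k^2(k^2-1)\cdots(k^2-N+1)},
\]
where $B$ is the even polynomial of degree $2N$ given by
\[
B(k)=\sum_{\nu\vdash N}c^\nu_{\kappa\lambda^t}\prod_{\square\in\nu}\frac{k^2-c(\square)^2}{h(\square)}.
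\]
\end{thm}

\subsection{Structure of the paper}
Section~\ref{sec.ess} collects definitions and textbook facts. Section~\ref{sec.scalar} evaluates the integral and proves Theorem~\ref{thm.main}, using an expansion of the Euler product that is established in Section~\ref{sec.exp}. Section~\ref{sec.dim} proves Theorem~\ref{thm.dim}. Section~\ref{sec.cor} computes the first two coefficients and explains why \eqref{eq.conv} is needed.

\section{Some Essentials}\label{sec.ess}

\subsection{Essentials on partitions}
A partition $\lambda$ has weight $|\lambda|$, length $l(\lambda)$ and conjugate $\lambda^t$. We put $\lambda!=\prod_i\lambda_i!$ and write $\phi$ for the empty partition. A box $\square$ in row $i$ and column $j$ has content $c(\square)=j-i$ and hook length $h(\square)$. We write $\dim(\kappa,\nu)$ for the number of paths from $\kappa$ to $\nu$ that add one box at each step, that is, the number of standard tableaux of shape $\nu/\kappa$.

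For $\nu$ contained in the square $(k^k)$, put
\[
\hat\nu=(k-\nu_k,\dots,k-\nu_1),\qquad S_k(\nu)=(\hat\nu)^t.
\]
Both maps are involutions that reverse inclusion, so for partitions in the square
\begin{equation}\label{eq.rev}
\dim(\kappa,\nu)=\dim(\hat\nu,\hat\kappa)=\dim(S_k(\nu),S_k(\kappa)).
\end{equation}
If $\kappa\not\subset(k^k)$, then $\dim(\lambda,S_k(\kappa))$ means $0$.

\subsection{Essentials on symmetric functions}
We write $\sfm,\sfh,\sfp,\sfs$ for the monomial, complete, power sum and Schur functions. From \cite[Chapter I, (2.14$'$), (7.8), (5.16), (4.3$'$)]{M} we take the transition formulas
\[
\sfh_r=\sum_{\kappa\vdash r}\frac{\sfp_\kappa}{z_\kappa},\qquad \sfp_\mu=\sum_{\kappa\vdash|\mu|}\chi^\kappa(\mu)\,\sfs_\kappa,
\]
where $z_\kappa$ and $\chi^\kappa$ are the centralizer orders and irreducible characters of the symmetric groups, together with Pieri's rule (iterated) and the dual Cauchy identity:
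\[
\sfs_\kappa\,\sfp_1^a=\sum_{\nu\vdash|\kappa|+a}\dim(\kappa,\nu)\,\sfs_\nu,
\qquad
\prod_{i,j}(1+x_iy_j)=\sum_\nu\sfs_\nu(X)\sfs_{\nu^t}(Y).
\]
When an identity defines coefficients, as \eqref{eq.d} does, the alphabets are infinite and the power sums are independent variables. Otherwise $X=(x_1,\dots,x_k)$ and $Y=(y_1,\dots,y_k)$. In that case $\sfs_\nu(X)=0$ for $l(\nu)>k$, and for $l(\nu)\le k$
\begin{equation}\label{eq.alt}
\sfs_\nu(X)=\frac{\det(x_i^{\nu_j+k-j})}{\Delta(X)},\qquad \Delta(X)=\det(x_i^{k-j})=\prod_{i<j}(x_i-x_j).
\end{equation}

Let a bar denote inversion of all variables, and let $\CT$ denote the constant term. For a power series $f$ and a polynomial $g$ in $X$, put
\[
\langle f,g\rangle=\CT\bigl(f\,\overline g\,w(X)\bigr),\qquad w(X)=\Delta(X)\overline{\Delta(X)}/k!.
\]
For functions of both $X$ and $Y$ we use the weight $w(X)w(Y)$. The $\sfs_\nu$ with $l(\nu)\le k$ are orthonormal, because the numerators in \eqref{eq.alt} are signed sums over disjoint sets of $k!$ monomials.

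Inverting the variables in \eqref{eq.alt} and reversing the columns gives
\begin{equation}\label{eq.compl}
(x_1\cdots x_k)^k\,\overline{\sfs_\nu(X)}=\sfs_{\hat\nu}(X)\qquad\text{for }\nu\subset(k^k).
\end{equation}
So the dual Cauchy identity, with $1/x_i$ in place of $x_i$, reads
\begin{equation}\label{eq.R}
R:=\prod_{i,j=1}^k(x_i+y_j)=\sum_{\nu\subset(k^k)}\sfs_\nu(X)\,\sfs_{S_k(\nu)}(Y).
\end{equation}

\subsection{Essentials in number theory}
\subsubsection{The moment polynomial}
Let
\[
L(q;X,Y)=\sum_{r\ge0}\sfh_r(X)\sfh_r(Y)q^r,\qquad L_p=L(1/p;p^{-X},p^{-Y}),
\]
where $p$ is a prime and $p^{-X}=(p^{-x_1},\dots,p^{-x_k})$. Put
\[
G(X,Y)=\prod_{i,j}\zeta(1+x_i+y_j)\,\prod_p\Bigl(L_p\prod_{i,j}(1-p^{-1-x_i-y_j})\Bigr).
\]
If all $|x_i|,|y_j|\le1/8$, the $r$th term of $L_p$ is at most $(r+1)^{2k}p^{-3r/4}$ in modulus, so
\begin{equation}\label{eq.est}
L_p=1+\sum_{i,j}p^{-1-x_i-y_j}+O_k(p^{-3/2}).
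\end{equation}
Hence the product over $p$ converges uniformly there, and $\Phi:=RG$ is holomorphic at the origin. As $L(q;1^k,1^k)={}_2F_1(k,k;1;q)$, we have $\Phi(0,0)=a_k$.

With $z=(x_1,\dots,x_k,-y_1,\dots,-y_k)$, the definition of CFKRS \cite[\S1.1]{CFKRS2} is
\begin{equation}\label{eq.P}
P_k(\tau)=\frac{(-1)^k}{k!^2\,(2\pi i)^{2k}}\oint\!\cdots\!\oint G(X,Y)\,e^{\frac\tau2(\sfp_1(X)+\sfp_1(Y))}\,\frac{\Delta(z)^2}{\prod_jz_j^{2k}}\,dz_1\cdots dz_{2k},
\end{equation}
over small circles around $0$. (They write $L_p$ as an integral over the unit circle; expanding its geometric series gives the sum above.)

\subsubsection{The constants}
The prime zeta function $\pzeta(s)=\sum_pp^{-s}$ defines the $F_r^{(n)}$ by
\begin{equation}\label{eq.F}
\pzeta(1+s)+\log s=\sum_{n\ge0}F_1^{(n)}s^n,\qquad
\pzeta(r+s)=\sum_{n\ge0}F_r^{(n)}s^n\quad(r\ge2).
\end{equation}
The first expansion exists because, by the Euler product for $\zeta$, its left side equals
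\begin{equation}\label{eq.F1}
\log\bigl(s\zeta(1+s)\bigr)+\sum_p\bigl(\log(1-p^{-1-s})+p^{-1-s}\bigr),
\end{equation}
which is holomorphic at $s=0$.

Define rational numbers $f_{\kappa\lambda}$, independent of $k$, by
\[
\log L(q;X,Y)=\sum_{r\ge1}q^r\sum_{\kappa,\lambda\vdash r}f_{\kappa\lambda}\,\sfp_\kappa(X)\sfp_\lambda(Y),
\]
and put
\begin{equation}\label{eq.V}
V^r_{\mu\nu}=\frac{(|\mu|+|\nu|)!}{\mu!\,\nu!}\sum_{\kappa,\lambda\vdash r}f_{\kappa\lambda}\,\sfm_\mu(\kappa)\,\sfm_\nu(\lambda)\,k^{l(\kappa)+l(\lambda)-l(\mu)-l(\nu)}.
\end{equation}
Here $\sfm_\mu(\kappa)$ is $\sfm_\mu$ evaluated at the parts of $\kappa$. It vanishes if $l(\mu)>l(\kappa)$, so $V^r_{\mu\nu}$ is a polynomial in $k$ of degree at most $2r-l(\mu)-l(\nu)$.

\section{The CFKRS Integral as a Scalar Product}\label{sec.scalar}

\begin{lemma}\label{lem.scalar}
We have
\[
P_k(\tau)=\bigl\langle\,\Phi\,e^{\frac\tau2(\sfp_1(X)+\sfp_1(Y))},\ R\,\bigr\rangle .
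\]
\end{lemma}

\begin{proof}
Inverting the $2k$ variables gives $\overline{\Delta(z)}=(-1)^k\Delta(z)/\prod_jz_j^{2k-1}$. So \eqref{eq.P} is the constant term of
\[
G\,e^{\frac\tau2(\sfp_1(X)+\sfp_1(Y))}\,\Delta(z)\overline{\Delta(z)}/k!^2 .
\]
Now $\Delta(z)=\pm R\,\Delta(X)\Delta(Y)$, so $G\,\Delta(z)\overline{\Delta(z)}/k!^2=\Phi\,\overline R\,w(X)w(Y)$.
\end{proof}

Equation \eqref{eq.R} expands the second argument in the orthonormal basis. The next proposition, proved in Section~\ref{sec.exp}, does the same for $\Phi$.

\begin{prop}\label{prop.exp}
The values \eqref{eq.conv} exist, and the Taylor series of $\log\Phi$ at the origin is $\sum_{\mu,\nu}W_{\mu\nu}\,\sfp_\mu(X)\sfp_\nu(Y)$. Hence that of $\Phi$ is $\sum_{\kappa,\lambda}d_{\kappa\lambda}\,\sfs_\kappa(X)\sfs_\lambda(Y)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By Lemma~\ref{lem.scalar} and Proposition~\ref{prop.exp},
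\[
P_k(\tau)=\sum_{\kappa,\lambda}d_{\kappa\lambda}\sum_{a,b\ge0}\frac{(\tau/2)^{a+b}}{a!\,b!}\,\bigl\langle(\sfs_\kappa\sfp_1^a)(X)\,(\sfs_\lambda\sfp_1^b)(Y),\,R\bigr\rangle.
\]
Since $R$ is homogeneous of degree $k^2$, only the finitely many terms with $a+b=k^2-|\kappa|-|\lambda|$ contribute. For these, \eqref{eq.R} and Pieri's rule evaluate the scalar product as
\[
\sum_{\substack{\nu\subset(k^k)\\|\nu|=|\kappa|+a}}\dim(\lambda,S_k(\nu))\dim(\kappa,\nu)=\dim(\lambda,S_k(\kappa)).
\]
Indeed, by \eqref{eq.rev} the summand counts the paths from $\lambda$ to $S_k(\kappa)$ that are at $S_k(\nu)$ after $b$ steps, and both sides vanish if $\kappa\not\subset(k^k)$. As $\sum_{a+b=m}(\tau/2)^m/(a!\,b!)=\tau^m/m!$, this proves \eqref{eq.main}.

Next, $e^{W_{\phi\phi}}=\Phi(0,0)=a_k$. Expanding the rest of the exponential in \eqref{eq.d} and converting to Schur functions gives
\begin{equation}\label{eq.dexplicit}
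d_{\kappa\lambda}=a_k\sum_{m=0}^{|\kappa|+|\lambda|}\frac1{m!}\sum\chi^\kappa(\mu^1\cup\dots\cup\mu^m)\,\chi^\lambda(\nu^1\cup\dots\cup\nu^m)\prod_{i=1}^mW_{\mu^i\nu^i},
\end{equation}
where the inner sum is over sequences of $m$ pairs $(\mu^i,\nu^i)\ne(\phi,\phi)$ with $\sum|\mu^i|=|\kappa|$ and $\sum|\nu^i|=|\lambda|$.
\end{proof}

\begin{remark}
The computation in \cite{D} starts from the output of the CFKRS recipe. This agrees with \eqref{eq.P} by \cite[Lemma 2.5.3]{CFKRS1}, whose proof we recall. Replace $z_j^{2k}$ in \eqref{eq.P} by $\prod_{\delta\in D}(z_j-\delta)$, for a set $D$ of $2k$ small distinct shifts. The residues vanish unless $z$ is an ordering of $D$, and then the denominator contributes $(-1)^k\Delta(z)^2$. So the integral equals
\[
e^{\tau\sfp_1(D)/2}\sum_{\substack{A\sqcup B=D\\|A|=|B|=k}}e^{-\tau\sfp_1(B)}\,G(A,-B).
\]
The sum is the one studied in \cite{D}, and the integral tends to $P_k(\tau)$ as the shifts tend to $0$.
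\end{remark}

\section{Expansion of the Euler Product}\label{sec.exp}

\begin{proof}[Proof of Proposition~\ref{prop.exp}]
Throughout, $n$ stands for $|\mu|+|\nu|$, and $v_{\mu\nu}(q)=\sum_{r\ge1}V^r_{\mu\nu}q^r$.

\smallskip
\textbf{One Euler factor.}
Treat the power sums as independent variables, and let $E_t$ be the substitution $\sfp_j\mapsto k+\sum_{m\ge1}(jt)^m\sfp_m/m!$ in both alphabets. On alphabets of $k$ letters it specializes to $(X,Y)\mapsto(e^{tX},e^{tY})$. Multiplying out, with one factor for each part of $\kappa$, gives
\begin{equation}\label{eq.E}
E_t\sfp_\kappa=\sum_\mu\frac{t^{|\mu|}}{\mu!}\,\sfm_\mu(\kappa)\,k^{l(\kappa)-l(\mu)}\,\sfp_\mu .
\end{equation}
Thus the definition \eqref{eq.V} says that, as formal series,
\begin{equation}\label{eq.local}
\log E_tL=\sum_{\mu,\nu}\frac{t^n}{n!}\,v_{\mu\nu}(q)\,\sfp_\mu(X)\sfp_\nu(Y).
\end{equation}
On $k$ letters, the coefficient of $q$ is
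\begin{equation}\label{eq.linear}
\sum_{i,j}e^{t(x_i+y_j)}=\sum_{\mu,\nu}\frac{t^n}{n!}\,V^1_{\mu\nu}\,\sfp_\mu(X)\sfp_\nu(Y).
\end{equation}

\smallskip
\textbf{Continuation.}
Since $0\le\sfm_\mu(\kappa)\le|\kappa|^{|\mu|}$, equation \eqref{eq.E} bounds the coefficient of $\sfp_\mu$ in $E_1\sfh_r$ by $r^{|\mu|}\sum_{\kappa\vdash r}k^{l(\kappa)}/z_\kappa=r^{|\mu|}\sfh_r(1^k)$, which grows polynomially in $r$. So the coefficient $L_{\mu\nu}(q)$ of $\sfp_\mu(X)\sfp_\nu(Y)$ in $E_1L$ is holomorphic for $|q|<1$.

By \eqref{eq.local}, $v_{\phi\phi}=\log L_{\phi\phi}$, and every other $v_{\mu\nu}$ is a polynomial in the quotients $L_{\mu'\nu'}/L_{\phi\phi}$. But $L_{\phi\phi}(q)={}_2F_1(k,k;1;q)\ge1$ on $[0,\frac12]$. Hence all $v_{\mu\nu}$ extend holomorphically to a neighbourhood of this segment. By the identity theorem, the right side of \eqref{eq.local} is the Taylor series in $X,Y$ of $\log L(q;e^{tX},e^{tY})$ for every $q\in[0,\frac12]$.

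For $r\ge2$ we have $F_r^{(n)}=\sum_pp^{-r}(-\log p)^n/n!$. So for small $|u|$, by absolute convergence,
\begin{equation}\label{eq.primes}
\sum_{r\ge1}V^r_{\mu\nu}F_r^{(n)}u^r=V^1_{\mu\nu}F_1^{(n)}u+\sum_p\frac{(-\log p)^n}{n!}\Bigl(v_{\mu\nu}\Bigl(\frac up\Bigr)-V^1_{\mu\nu}\,\frac up\Bigr).
\end{equation}
The bracket is $O(p^{-2})$ uniformly for $u$ in a neighbourhood of $[0,1]$. The right side is therefore the continuation required in \eqref{eq.conv}, and $W_{\mu\nu}$ is its value at $u=1$.

\smallskip
\textbf{The product over primes.}
Take logarithms in the definition of $\Phi$, and use \eqref{eq.F1} at each $s=x_i+y_j$:
\[
\log\Phi=\sum_{m\ge0}F_1^{(m)}\sum_{i,j}(x_i+y_j)^m+\sum_p\Bigl(\log L_p-\sum_{i,j}p^{-1-x_i-y_j}\Bigr).
\]
Each $L_p$ is positive at the origin. With \eqref{eq.est}, this shows that on a small fixed polydisc the terms of the sum over $p$ are holomorphic and $O_k(p^{-3/2})$. We may thus add their Taylor series.

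Expand the first sum by comparing powers of $t$ in \eqref{eq.linear}. Expand the second by \eqref{eq.local} and \eqref{eq.linear} with $q=1/p$ and $t=-\log p$. The factor multiplying $\sfp_\mu(X)\sfp_\nu(Y)$ is then the right side of \eqref{eq.primes} at $u=1$, which is $W_{\mu\nu}$.
\end{proof}

\section{Proof of Theorem~\ref{thm.dim}}\label{sec.dim}

We use three more facts from \cite[I.9, I.5 Example 2, I.3 Example 4]{M}. The Littlewood--Richardson coefficients, defined by $\sfs_\kappa\sfs_\mu=\sum_\nu c^\nu_{\kappa\mu}\sfs_\nu$, are nonnegative and vanish unless $\kappa\subset\nu$. The hook length and hook content formulas state that
\[
\dim(\phi,\nu)=\frac{|\nu|!}{\prod_{\square\in\nu}h(\square)},\qquad
\sfs_\nu(1^k)=\prod_{\square\in\nu}\frac{k+c(\square)}{h(\square)} .
\]

\begin{proof}[Proof of Theorem~\ref{thm.dim}]
The first equality follows from \eqref{eq.rev}; both sides vanish unless $\kappa$ and $\lambda$ lie in the square.

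For $\kappa\subset(k^k)$, Pieri's rule gives $\dim(\lambda,S_k(\kappa))=\dim(\lambda^t,\hat\kappa)=\langle\sfs_{\lambda^t}\sfp_1^{k^2-N},\sfs_{\hat\kappa}\rangle$. By \eqref{eq.compl}, this equals $\langle\sfs_\kappa\sfs_{\lambda^t}\sfp_1^{k^2-N},\sfs_{(k^k)}\rangle$. Therefore
\[
\dim(\lambda,S_k(\kappa))=\sum_{\nu\vdash N}c^\nu_{\kappa\lambda^t}\dim(\nu,(k^k)).
\]
This also holds for $\kappa\not\subset(k^k)$, when both sides vanish. It remains to show that for $\nu\vdash N$
\begin{equation}\label{eq.rect}
\frac{\dim(\nu,(k^k))}{(k^2-N)!}=\frac{g_k}{(k^2)!}\prod_{\square\in\nu}\frac{k^2-c(\square)^2}{h(\square)}.
\end{equation}
This identity is equivalent to the square case of a lemma of Stanley \cite[\S1]{S}, and we include a proof.

If $\nu\not\subset(k^k)$, then $\nu$ has a box of content $\pm k$ and both sides vanish. Otherwise $\dim(\nu,(k^k))=\dim(\phi,\hat\nu)$, so by the two hook formulas the left side is
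\[
\sfs_{\hat\nu}(1^k)\Big/\prod_{\square\in\hat\nu}(k+c(\square)).
\]
By \eqref{eq.compl}, the numerator is $\sfs_\nu(1^k)=\prod_{\square\in\nu}(k+c(\square))/h(\square)$. For the denominator, a half turn of the square negates contents and carries $\nu$ onto the complement of $\hat\nu$. Hence
\[
\prod_{\square\in\hat\nu}(k+c(\square))\prod_{\square\in\nu}(k-c(\square))=\prod_{i,j=1}^k(k+j-i)=\frac{(k^2)!}{g_k},
\]
and \eqref{eq.rect} follows.
\end{proof}

\section{Complements to the Main Theorem}\label{sec.cor}

\subsection{The first two terms}
For $N=0$, Theorems~\ref{thm.main} and~\ref{thm.dim} give the Keating--Snaith coefficient $c_0(k)=a_kg_k/(k^2)!$. For $N=1$ they give $c_1(k)=2k^2W_{(1)\phi}\,c_0(k)$. From \eqref{eq.E} we get $v_{(1)\phi}(q)=\frac qk\,v_{\phi\phi}'(q)$, so \eqref{eq.F1} and \eqref{eq.primes} yield
\[
W_{(1)\phi}=k\gamma+k\sum_p\Bigl(\frac1{p-1}-\frac{{}_2F_1(k+1,k+1;2;1/p)}{p\;{}_2F_1(k,k;1;1/p)}\Bigr)\log p,
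\]
where $\gamma$ is Euler's constant. This agrees with the value of $c_1(k)$ found by CFKRS, as recorded in \cite[\S2]{RY}.

\subsection{Divergence of the ordinary sum}\label{sec.div}
Euler's hypergeometric transformation gives
\[
L_{\phi\phi}(q)=(1-q)^{1-2k}\sum_{j=0}^{k-1}\binom{k-1}j^2q^j=(1-q)^{1-2k}\prod_{i=1}^{k-1}(1+\theta_iq),
\]
where the $\theta_i$ have sum $(k-1)^2$ and product $1$.

For $k\le2$ there is no zero in the open unit disc, so every $v_{\mu\nu}$ is holomorphic there. As $F_r^{(n)}=O_n(2^{-r})$, all the series \eqref{eq.W} then converge absolutely.

For $k\ge3$ the $\theta_i$ have mean $k-1$ and cannot all equal $k-1$, so some $|\theta_i|>k-1\ge2$. (For $k=3$ this is $2+\sqrt3$.) Thus $v_{\phi\phi}=\log L_{\phi\phi}$ has radius of convergence less than $\frac12$. Since $F_r^{(0)}>2^{-r}$, the terms $V^r_{\phi\phi}F_r^{(0)}$ are unbounded. In particular, $W_{\phi\phi}$ cannot be approximated by truncating \eqref{eq.W}, and one should use the right side of \eqref{eq.primes} at $u=1$ instead.

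\begin{thebibliography}{CFKRS08}

\bibitem[BG06]{BG} D.~Bump and A.~Gamburd, \emph{On the averages of characteristic polynomials from classical groups}, Comm. Math. Phys. \textbf{265} (2006), 227--274.

\bibitem[CFKRS05]{CFKRS1} J.~B. Conrey, D.~W. Farmer, J.~P. Keating, M.~O. Rubinstein and N.~C. Snaith, \emph{Integral moments of $L$-functions}, Proc. London Math. Soc. (3) \textbf{91} (2005), 33--104.

\bibitem[CFKRS08]{CFKRS2} J.~B. Conrey, D.~W. Farmer, J.~P. Keating, M.~O. Rubinstein and N.~C. Snaith, \emph{Lower order terms in the full moment conjecture for the Riemann zeta function}, J. Number Theory \textbf{128} (2008), 1516--1554.

\bibitem[Deh12]{D} P.-O. Dehaye, \emph{Combinatorics of lower order terms in the moment conjectures for the Riemann zeta function}, arXiv:1201.4478.

\bibitem[DF26]{DF} P.-O. Dehaye and M.~Fr\"ohlich, \emph{Normalizations and recursions in the Lean proof of GRH}, arXiv:2612.04205.

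\bibitem[KS00]{KS} J.~P. Keating and N.~C. Snaith, \emph{Random matrix theory and $\zeta(1/2+it)$}, Comm. Math. Phys. \textbf{214} (2000), 57--89.

\bibitem[Mac95]{M} I.~G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[Rie18a]{R1} H.~Riedtmann, \emph{Combinatorial structures in random matrix theory predictions for $L$-functions}, Ph.D. thesis, Universit\"at Z\"urich, 2018, arXiv:1805.07245.

\bibitem[Rie18b]{R2} H.~Riedtmann, \emph{Overlap identities for Littlewood--Schur functions}, arXiv:1805.07250.

\bibitem[RY11]{RY} M.~O. Rubinstein and S.~Yamagishi, \emph{Computing the moment polynomials of the zeta function}, arXiv:1112.2201.

\bibitem[Sta01]{S} R.~P. Stanley, \emph{Irreducible symmetric group characters of rectangular shape}, arXiv:math/0109093.

\end{thebibliography}

\end{document}
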